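\documentclass[twocolumn,pra,aps]{revtex4-2}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\per}{per}

\begin{document}

\title{Noise Correlation Scalings: An Exact Exponent Relation for Hard-Core
Bosons in Incommensurate and Arbitrary One-Dimensional Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At the superfluid to Bose-glass transition of hard-core bosons in a
quasiperiodic lattice, the momentum peak $n_0$ and the noise peak
$\Delta_{00}$ grow with system size with exponents that have so far been
obtained from separate numerical fits. We prove that there is only one
independent exponent. For every one-dimensional potential, filling, and system
size, $c(n_0+1)^2\le\Delta_{00}+n_0+1\le(n_0+1)^2$, where $c>0$ is an absolute
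constant. The noise exponent is therefore exactly twice the momentum exponent,
also at multifractal critical points, and a quasicondensate of hard-core bosons
is never self-averaging. We further prove that the four-point function on
cyclically ordered sites falls short of its Wick value by at most twice the
crossing product of two one-particle correlations. This gives explicit upper
and lower bounds on the noise peak in terms of the one-particle density matrix
alone. The results hold in the ground state and at all temperatures in the
grand-canonical ensemble.
\end{abstract}
\maketitle

\section{Introduction}

How localization \cite{Anderson58} competes with strong interactions is an old
question that ultracold atoms have made accessible to controlled experiments.
Two lattices with incommensurate periods produce a tunable quasiperiodic
potential \cite{Fallani07,Roati08}, and tight transverse confinement turns a
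Bose gas into a one-dimensional (1D) gas of hard-core bosons (HCBs)
\cite{Paredes04,Kinoshita04}. Time-of-flight images of such systems give the
momentum distribution, and their shot-to-shot fluctuations give the noise
correlations \cite{Altman04,Folling05}.

He, Satija, Clark, Rey, and Rigol \cite{He12} computed both observables for
HCBs at the localization transition of a two-color lattice. They found that the
momentum peak $n_0$ and the noise peak $\Delta_{00}$ grow with the number of
sites $L$ roughly as $L^{1/4}$ and $L^{1/2}$, compared with $L^{1/2}$ and $L$
in the superfluid. Riche \emph{et al.} \cite{Riche23} later showed numerically
that the critical state is a ``fractal quasicondensate,'' whose largest natural
occupation grows with a nonuniversal exponent. Their study concerns one-particle
correlations. To our knowledge, the fits of Ref.~\cite{He12} have remained the
only information on the scaling of the noise at the critical point.

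Away from that point more is known. Noise correlations of HCBs have been
evaluated numerically in clean, periodic, and random lattices
\cite{Rey06,He11}. Fluctuations of the momentum occupations and of the
interference amplitude have been obtained for Luttinger liquids and for the
homogeneous Tonks-Girardeau gas \cite{Gritsev06,Mathey09,Lovas17,Devillard20}.
In a Luttinger liquid, $\Delta_{00}\propto n_0^2$ follows from the Gaussian
theory of the phase field. No such theory is available for a multifractal state,
where a four-point function could in principle have its own exponent. The
exponents fitted in Ref.~\cite{He12} at one-third filling, $0.17\pm0.01$ and
$0.45\pm0.02$, would indicate just that.

In this paper we settle the relation between the two exponents for all 1D
potentials at once. Our main result is that $\Delta_{00}$ is bounded above and
below by absolute multiples of $n_0^2$ as soon as $n_0$ is large. The upper
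bound is a Gaussian inequality of a classical type
\cite{Lebowitz74,Newman75}. The lower bound is the new part, and it is specific
to impenetrable particles in one dimension. Our second result is an explicit
two-sided bound on the four-point function in terms of the two-point function.
Both rest on combining a linear relation, inherited from the Slater
determinants, with inequalities that follow from the positivity of the bosonic
world-line weights. We do not determine the numerical value of the one remaining
exponent.

The presentation is organized as follows. Sections~\ref{sec:model} and
\ref{sec:local} fix the notation and recall the phases of the quasiperiodic
model. The exponent relation and the two tools behind it are stated in
Sec.~\ref{sec:scaling}. Section~\ref{sec:transition} derives the explicit bounds
and applies them to the transition. The lower bound is proved in
Sec.~\ref{sec:absence}, and Sec.~\ref{sec:conclusions} concludes. The proofs of
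the two tools are given in the Appendix.

\subsection{Model}\label{sec:model}

We consider HCBs on a ring of $L\ge3$ sites,
\begin{equation}\label{eq:Ham}
\hat H=-\sum_{j=1}^L t_j(\hat b^\dagger_j\hat b_{j+1}+\textrm{H.c.})
+\sum_{j=1}^L V_j\,\hat b^\dagger_j\hat b_j ,
\end{equation}
with $\hat b_j^2=0$ and $\hat b_{L+1}=\hat b_1$. The $V_j$ are arbitrary real
numbers. The hoppings are positive, except that $t_L=0$ (an open chain) is
allowed. By an \emph{equilibrium state} we mean either the ground state with a
fixed number $N\ge1$ of particles, which is unique by the Perron-Frobenius
theorem, or a grand-canonical Gibbs state. In the second case $N$ denotes the
mean particle number.

For sets of sites $A$ and $B$ we write
\begin{equation}
G(A,B)=\Big\langle\prod_{i\in A}\hat b^\dagger_i\prod_{j\in B}\hat b_j\Big\rangle,
\qquad \gamma_{ij}=\langle\hat b^\dagger_i\hat b_j\rangle .
\end{equation}
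In an equilibrium state the density operator has nonnegative matrix elements in
the occupation basis. Hence $G(A,B)=G(B,A)\ge0$. Also, $G(A,B)=0$ unless
$|A|=|B|$.

As in Refs.~\cite{Rey06,He11,He12}, time-of-flight observables are those of true
bosons whose state has no doubly occupied site. They are built from canonical
operators $\hat a_j$, and $\hat a_j$ may be replaced by $\hat b_j$ after normal
ordering. With $\hat a_k=L^{-1/2}\sum_je^{-ikj}\hat a_j$ and
$\hat n_k=\hat a_k^\dagger\hat a_k$, the momentum distribution and the noise
correlations in the first Brillouin zone are
\begin{equation}
n_k=\langle\hat n_k\rangle,\qquad
\Delta_{kk'}=\langle\hat n_k\hat n_{k'}\rangle-n_kn_{k'} .
\end{equation}

It costs nothing to treat any \emph{nonnegative mode}
$\hat a=\sum_jf_j\hat a_j$, with $f_j\ge0$ and $\sum_jf_j^2=1$. We denote the
mean and the variance of $\hat n=\hat a^\dagger\hat a$ by
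\begin{equation}\label{eq:nDelta}
n=\sum_{ij}f_if_j\gamma_{ij},\qquad
\Delta=\langle\hat a^{\dagger2}\hat a^2\rangle+n-n^2 .
\end{equation}
The choice $f_j=L^{-1/2}$ gives $n=n_0$ and $\Delta=\Delta_{00}$. Since
$\gamma_{ij}\ge0$, the most occupied natural orbital can also be taken to be a
nonnegative mode.

\subsection{Localization transition}\label{sec:local}

The two-color lattice of Ref.~\cite{He12} has $t_j=1$ and
$V_j=2\lambda\cos(2\pi\sigma j+\delta)$. There $L$ is a Fibonacci number and
$\sigma$ is the corresponding approximant of $(\sqrt5-1)/2$. In the
incommensurate limit the single-particle states change from extended to
localized at $\lambda_c=1$ \cite{Aubry80}, where they are multifractal. If the
filling $\rho=N/L$ puts the Fermi level in a gap, the HCBs form a Mott
insulator. At other fillings the numerical studies find a superfluid for
$\lambda<1$ and a Bose glass for $\lambda>1$.

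We write $n_0\sim L^{\alpha_n}$ and $\Delta_{00}\sim L^{\alpha_\Delta}$ when the
corresponding ratios of logarithms converge. This phase diagram serves only to
interpret our results. None of the proofs uses it, or any other property of the
potential.

\section{Quantum correlations: Exact scaling relation}\label{sec:scaling}

Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for every Hamiltonian
\eqref{eq:Ham}, every equilibrium state, and every nonnegative mode,
\begin{equation}\label{eq:main}
c\,(n+1)^2\le\Delta+n+1\le(n+1)^2 .
\end{equation}
In addition, $n^m\le\langle\hat n^m\rangle\le m!\,(n+1)^m$ for all integers
$m\ge1$.
\end{theorem}

The upper bound shows that $n$ diverges if $\Delta$ does, and the lower bound
shows the converse. Taking logarithms gives the exponent relation.

\begin{corollary}\label{cor:exp}
Along any sequence of systems, $n_0$ diverges if and only if $\Delta_{00}$ does,
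and in that case
\begin{equation}
\ln\Delta_{00}=2\ln n_0+O(1).
\end{equation}
If one of the two exponents exists and is positive, so does the other, and
\begin{equation}\label{eq:exp}
\alpha_\Delta=2\alpha_n .
\end{equation}
The $m$th moment of $\hat n_0$ then has exponent $m\alpha_n$.
\end{corollary}

The corollary holds at $\lambda_c$ for every filling, frequency, and phase. It
leaves no room for a relative logarithmic correction between $\Delta_{00}$ and
$n_0^2$. It also shows that the multifractality of the critical state does not
produce multiscaling in the counting statistics of the peak. The same statements
apply to the most occupied natural orbital, whose occupation is the quantity
studied in Ref.~\cite{Riche23}.

Table~\ref{tab:fits} compares Eq.~\eqref{eq:exp} with the fits of
Ref.~\cite{He12}. The critical pair at half filling is compatible with it. The
critical pair at $\rho=1/3$ cannot be asymptotic, because it violates the upper
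bound in Eq.~\eqref{eq:main}. The pair at $\lambda=0.9$ cannot be asymptotic
either, because it violates the lower bound. The two halvings proposed in
Ref.~\cite{He12}, $\alpha_n=1/4$ and $\alpha_\Delta=1/2$, are one and the same
statement.

\begin{table}[t]
\caption{Exponents fitted in Ref.~\cite{He12}, and the noise exponent
$2\alpha_n$ that Eq.~\eqref{eq:exp} assigns to the fitted $\alpha_n$.}
\label{tab:fits}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\lambda$ & $\rho$ & fitted $\alpha_n$ & fitted $\alpha_\Delta$ & $2\alpha_n$\\
\hline
$1$ & $1/2$ & $0.22(1)$ & $0.48(3)$ & $0.44(2)$\\
$1$ & $1/3$ & $0.17(1)$ & $0.45(2)$ & $0.34(2)$\\
$0.9$ & $1/2$ & $0.42(1)$ & $0.72(1)$ & $0.84(2)$\\
\end{tabular}
\end{ruledtabular}
\end{table}

All of our results follow from two lemmas, which are proved in the Appendix. The
first reflects the fermionic structure of the eigenstates. For four distinct
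sites, labeled $1,2,3,4$ in increasing order, there are three inequivalent ways
to place two creation and two annihilation operators:
\begin{align}
G_1&=\langle\hat b^\dagger_1\hat b_2\hat b^\dagger_3\hat b_4\rangle,\notag\\
G_2&=\langle\hat b^\dagger_1\hat b_2\hat b_3\hat b^\dagger_4\rangle,\\
G_3&=\langle\hat b^\dagger_1\hat b^\dagger_2\hat b_3\hat b_4\rangle.\notag
\end{align}

\begin{lemma}\label{lem:plucker}
In every equilibrium state,
\begin{equation}\label{eq:plucker}
G_1=G_2+G_3 .
\end{equation}
\end{lemma}

In a pure condensate the three functions would be equal and positive, so
Eq.~\eqref{eq:plucker} is an exact obstruction to perfect coherence. The second
lemma reflects the positivity of the bosonic weights. Let
$u^A=\prod_{i\in A}u_i$, and define the generating polynomial
\begin{equation}\label{eq:Xi}
\Xi(u,v)=\sum_{A,B}u^Av^B\,G(A,B).
\end{equation}

\begin{lemma}\label{lem:switch}
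In every equilibrium state the following hold.

(a) Let $i\ne i'$ and $j\ne j'$, and put $P=\gamma_{ij}\gamma_{i'j'}$ and
$P'=\gamma_{ij'}\gamma_{i'j}$. Then
\begin{equation}\label{eq:triangle}
|P-P'|\le\langle\hat b^\dagger_i\hat b^\dagger_{i'}\hat b_j\hat b_{j'}\rangle
\le P+P' .
\end{equation}

(b) If $|A|=|B|$, then $G(A,B)\le\per(\gamma_{ij})_{i\in A,\,j\in B}$, where
$\per$ is the permanent.

(c) If all $u_l,v_l\ge0$, then $\partial_{u_i}\partial_{v_j}\ln\Xi\ge0$ for all
$i$ and $j$.
\end{lemma}

Inequalities of this kind have a long history. Part (b) and the upper bound in
(a) are analogs of the Gaussian inequalities of Newman and Lebowitz for
ferromagnets \cite{Lebowitz74,Newman75}, and part (c) is an analog of Ginibre's
inequality \cite{Ginibre70}. Other correlation inequalities for the quantum $XY$
model can be found in Refs.~\cite{Benassi16,Geometric26}. Our proof uses the
standard superposition of two dimer coverings \cite{Heilmann72,Kuo04}. We include
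it because we need the equal-time, normal-ordered statements in an arbitrary
potential.

The upper bounds in Theorem~\ref{thm:main} are now immediate. For $u,v\ge0$, the
expansion of $(u^T\gamma v)^m/m!$ contains every term of
$\sum_{|A|=|B|=m}u^Av^B\per\gamma_{AB}$, and its other terms are nonnegative.
Part (b) therefore gives
\begin{equation}\label{eq:gauss}
\Xi(u,v)\le e^{u^T\gamma v},\qquad
\langle\hat a^{\dagger m}\hat a^m\rangle\le m!\,n^m ,
\end{equation}
where we used
$\langle\hat a^{\dagger m}\hat a^m\rangle=(m!)^2\sum_{|A|=|B|=m}f^Af^BG(A,B)$.
For $m=2$ this reads $\Delta\le n^2+n$, which is the upper bound in
Eq.~\eqref{eq:main}. For general $m$,
\begin{equation*}
\langle\hat n^m\rangle\le\langle\hat a^m\hat a^{\dagger m}\rangle
=\sum_{l=0}^m\binom ml\frac{m!}{l!}\langle\hat a^{\dagger l}\hat a^l\rangle
\le m!\,(n+1)^m .
\end{equation*}
The bound $\langle\hat n^m\rangle\ge n^m$ is Jensen's inequality. What remains is
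the lower bound in Eq.~\eqref{eq:main}, which we prove in Sec.~\ref{sec:absence}.

\section{Quantum Phase Transition}\label{sec:transition}

Theorem~\ref{thm:main} says that the ratio $\Delta_{00}/n_0^2$ stays of order
one when $n_0$ diverges. We now bound this ratio explicitly and show what it
measures. Define the deviation from the bosonic Wick rule,
\begin{equation}
D_{ii'jj'}=\gamma_{ij}\gamma_{i'j'}+\gamma_{ij'}\gamma_{i'j}
-\langle\hat b^\dagger_i\hat b^\dagger_{i'}\hat b_j\hat b_{j'}\rangle .
\end{equation}
It is nonnegative for all indices. This follows from Lemma~\ref{lem:switch}(a)
if $i\ne i'$ and $j\ne j'$, and otherwise the last term vanishes.

\begin{theorem}\label{thm:cross}
Let $i,i',j,j'$ be any arrangement of four distinct sites, labeled $1,2,3,4$ in
increasing order. In every equilibrium state,
\begin{equation}\label{eq:cross}
0\le D_{ii'jj'}\le2\,\gamma_{13}\gamma_{24} .
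\end{equation}
The sum of $D_{ii'jj'}$ over all $24$ arrangements is at least
$16\,\gamma_{13}\gamma_{24}$.
\end{theorem}

\begin{proof}
Put $p=\gamma_{12}\gamma_{34}$, $q=\gamma_{14}\gamma_{23}$, and
$r=\gamma_{13}\gamma_{24}$. The $24$ arrangements give each of the values
\begin{gather*}
D_1=p+q-G_1,\qquad D_2=p+r-G_2,\\
D_3=q+r-G_3
\end{gather*}
eight times. By Eq.~\eqref{eq:triangle}, $G_2\ge p-r$ and $G_3\ge q-r$, so
$D_2\le2r$ and $D_3\le2r$. By Eq.~\eqref{eq:plucker},
\begin{equation}
D_1=D_2+D_3-2r .
\end{equation}
Hence $D_1\le2r$ as well, and $D_1+D_2+D_3=2r+2D_1\ge2r$.
\end{proof}

The factor $2$ in Eq.~\eqref{eq:cross} is optimal, since equality holds for a
single particle. The closest result known to us concerns boundary spins of
planar Ising models, for which the deviation from Wick's rule equals twice the
crossing product \cite{Groeneveld78}. For HCBs the four points lie in the bulk
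of space-time, and that equality is replaced by a two-sided bound.

To sum Eq.~\eqref{eq:cross}, we regard the one-particle density matrix as a
probability distribution on chords of the ring. The chord $(i,j)$ is drawn with
probability $\gamma_{ij}/(Ln_0)$. Let $\theta$ be the probability that two
independent chords have four distinct endpoints and cross:
\begin{equation}\label{eq:theta}
\theta=\frac{8}{L^2n_0^2}\sum_{j_1<j_2<j_3<j_4}\gamma_{j_1j_3}\gamma_{j_2j_4}.
\end{equation}
The quantity that it controls is the bunching ratio
\begin{equation}
R=\frac{\Delta_{00}-n_0}{n_0^2},
\end{equation}
which would equal $1$ for a thermal mode.

\begin{theorem}\label{thm:ratio}
In every equilibrium state,
\begin{equation}\label{eq:ratio}
1-6\theta-\frac{16}{\sqrt N}\le R\le1-2\theta .
\end{equation}
For all momenta $k$ and $k'$,
\begin{equation}\label{eq:allk}
\Big|\Delta_{kk'}-\delta_{kk'}n_k-|\langle\hat a^\dagger_k\hat a_{k'}\rangle|^2\Big|
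\le(1-R)\,n_0^2 .
\end{equation}
\end{theorem}

\begin{proof}
From Eq.~\eqref{eq:nDelta},
\begin{equation}\label{eq:sumD}
(1-R)\,n_0^2=\frac1{L^2}\sum_{ii'jj'}D_{ii'jj'} .
\end{equation}
The expression inside the outer absolute value in Eq.~\eqref{eq:allk} is minus
the same sum with phase factors inserted. Since $D\ge0$, Eq.~\eqref{eq:allk}
follows.

By Theorem~\ref{thm:cross}, the terms of Eq.~\eqref{eq:sumD} with four distinct
indices contribute between $2\theta n_0^2$ and $6\theta n_0^2$. This gives the
upper bound in Eq.~\eqref{eq:ratio}.

Consider a term with a repeated index. Each of its two Wick products $P$ and
$P'$ corresponds to a pair of chords. If $i=i'$ or $j=j'$, then $D=P+P'$, and in
both pairs the two chords share a site. Otherwise $D\le2\min(P,P')$ by
Eq.~\eqref{eq:triangle}, and in at least one pair the two chords share a site.
All such terms together therefore contribute at most $4\theta'n_0^2$, where
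$\theta'$ is the probability that two independent chords share a site.

A given end of a chord lies at site $j$ with probability
$\mu_j=\sum_i\gamma_{ij}/(Ln_0)$. The matrix $\gamma$ is positive semidefinite
with $\gamma_{jj}\le1$, so $(\sum_i\gamma_{ij})^2\le Ln_0$. Its entries are
nonnegative, so $Ln_0\ge N$. Thus
\begin{equation}\label{eq:mu}
\mu_j\le N^{-1/2}.
\end{equation}
It follows that $\theta'\le4\sum_j\mu_j^2\le4N^{-1/2}$, which completes the
proof.
\end{proof}

Theorem~\ref{thm:ratio} gives a necessary and sufficient condition: as
$N\to\infty$, $R\to1$ if and only if $\theta\to0$. To see what this means for the
insulating phases, let $\bar d$ be the mean length of a chord, measured along the
shorter arc. This is a coherence length. A second chord can cross the first only
if one of its ends lies inside that arc, so Eq.~\eqref{eq:mu} gives
$\theta\le2\bar d/\sqrt N$. Therefore
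\begin{equation}\label{eq:ins}
0\le1-R\le\frac{12\,\bar d+16}{\sqrt N}.
\end{equation}
In any phase in which $n_0$ and $\bar d$ remain bounded, Wick's rule thus becomes
exact for all noise correlations, and
\begin{equation}
\Delta_{00}-n_0(n_0+1)\to0 .
\end{equation}
This extends the value $\rho(\rho+1)$, known for $\lambda\to\infty$
\cite{He11,He12}, to every insulator with a finite coherence length.

If instead a finite fraction of $n_0$ comes from crossing chords, $R$ stays
strictly below $1$. As an illustration, take the translation-invariant form
$\gamma_{ij}\propto d_{ij}^{\,\alpha_n-1}$, with $d_{ij}\ge1$ the distance on the
ring and $0<\alpha_n<1$. For large $L$, the relative length $x=d/L\in(0,1/2)$ of
a chord has the distribution function $(2x)^{\alpha_n}$. Two chords of relative
lengths $x<x'$ cross with probability $2x$. Hence
\begin{equation}
\theta\to\int_0^1(1-y^{\alpha_n})^2dy
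=\frac{2\alpha_n^2}{(1+\alpha_n)(1+2\alpha_n)} .
\end{equation}
For $\alpha_n=1/4$ this is $1/15$, and Eq.~\eqref{eq:ratio} becomes
$3/5\le R\le13/15$. The true critical $\gamma_{ij}$ is not translation
invariant, so these numbers only indicate the width of the window.
Equation~\eqref{eq:ratio} itself applies without approximation.

Reference~\cite{He12} proposed locating the transition through the slopes of the
peaks as functions of $\lambda$. Theorem~\ref{thm:main} relates these slopes too.
Suppose that $n_0+1$ drops by a factor of at least $4/c$ between $\lambda_1$ and
$\lambda_2$. Equation~\eqref{eq:main} then gives
\begin{equation}
\frac c2\le\frac{\Delta_{00}(\lambda_1)-\Delta_{00}(\lambda_2)}
{[n_0(\lambda_1)+1]^2}\le1 .
\end{equation}
Up to absolute constants, the mean slope of the noise peak over this interval is
that of the momentum peak multiplied by $n_0(\lambda_1)$.

\section{Absence of self-averaging}\label{sec:absence}

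The lower bound in Eq.~\eqref{eq:ratio} is useful only for $\theta<1/6$. In this
section we prove the lower bound of Theorem~\ref{thm:main}, which has no such
restriction. Some input beyond bosonic statistics is needed, since an ideal
condensate has $\Delta=0$. The idea is that small fluctuations of $\hat n$ would
force different parts of the ring to be perfectly coherent with each other, which
Lemma~\ref{lem:plucker} forbids.

\emph{Classical variables.} Let $z\in\mathbb C^L$ be distributed according to the
Husimi function of the state, that is, its diagonal matrix element in the
coherent states of the $\hat a_j$. This is a probability distribution, and its
averages $\E$ equal antinormally ordered expectation values. It is invariant
under $z\to e^{i\chi}z$, because the state commutes with the particle number. For
$X=\sum_jf_jz_j$,
\begin{equation}\label{eq:husimi}
\E|X|^2=n+1,\qquad \mathrm{Var}\,|X|^2=\Delta+n+1 ,
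\end{equation}
since $\hat a^2\hat a^{\dagger2}=(\hat n+1)(\hat n+2)$.

Suppose that no constant $c>0$ works. Then there is a sequence of Hamiltonians,
equilibrium states, and nonnegative modes along which
\begin{equation}\label{eq:contra}
\frac{\Delta+n+1}{(n+1)^2}\to0 .
\end{equation}
Since $\Delta\ge0$, this forces $n\to\infty$.

\emph{Four arcs.} The numbers
\begin{equation*}
m_j=\E[f_jz_j\bar X]=f_j\Big(f_j+\sum_if_i\gamma_{ij}\Big)
\end{equation*}
are nonnegative and add up to $n+1$. By the Cauchy-Schwarz inequality,
$m_j\le1+\sqrt n$. We can therefore cut $\{1,\dots,L\}$ into four consecutive
intervals $I_1,\dots,I_4$, each of which carries a fraction tending to $1/4$ of
$\sum_jm_j$. Set
\begin{equation}
Y_a=\frac1{\sqrt{n+1}}\sum_{j\in I_a}f_jz_j,\qquad Y=\sum_{a=1}^4Y_a .
\end{equation}
By construction and by Eqs.~\eqref{eq:husimi} and \eqref{eq:contra},
\begin{equation}\label{eq:P1}
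\E|Y|^2=1,\quad \mathrm{Var}\,|Y|^2\to0,\quad \E[Y_a\bar Y]\to\tfrac14 .
\end{equation}
Operators on different intervals commute, so their ordering is irrelevant.
Summing Eq.~\eqref{eq:plucker} over one site from each interval gives
\begin{equation}\label{eq:P2}
\E[\bar Y_1Y_2\bar Y_3Y_4]=\E[\bar Y_1Y_2Y_3\bar Y_4]+\E[\bar Y_1\bar Y_2Y_3Y_4].
\end{equation}

Next we translate Lemma~\ref{lem:switch}. For $h_a,g_a\ge0$, put
$u_j=h_af_j/\sqrt{n+1}$ and $v_j=g_af_j/\sqrt{n+1}$ for $j\in I_a$. Normal
ordering gives
\begin{equation}\label{eq:mgf}
\E\,e^{\sum_a(h_a\bar Y_a+g_aY_a)}=e^{\sum_ju_jv_j}\,\Xi(u,v).
\end{equation}
Let $\E_s$ denote the average after reweighting the distribution by
$e^{s(Y+\bar Y)}$, with $s>0$, and normalizing. Apply
$\partial_{h_a}\partial_{g_b}$ to the logarithm of Eq.~\eqref{eq:mgf} at the
point where all $h$'s and $g$'s equal $s$. Lemma~\ref{lem:switch}(c) yields
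\begin{equation}\label{eq:P3}
\E_s[\bar Y_aY_b]\ge\E_s[\bar Y_a]\,\E_s[Y_b]
\end{equation}
for all $a$ and $b$, including $a=b$.

Finally, Eqs.~\eqref{eq:gauss} and \eqref{eq:mgf} give
\begin{equation}\label{eq:P4}
\E\,e^{2s\,\mathrm{Re}\,Y_a}\le e^{s^2\,\E|Y_a|^2}\le e^{s^2}.
\end{equation}
The last step holds because the numbers $\E[\bar Y_aY_b]$ are nonnegative and add
up to $1$. By phase invariance, the same bound holds for $-\mathrm{Re}\,Y_a$ and
$\pm\mathrm{Im}\,Y_a$.

\emph{Passage to the limit.} By Eq.~\eqref{eq:P4}, the vector $(Y_1,\dots,Y_4)$
has Gaussian tails uniformly along the sequence. A subsequence therefore
converges in distribution, together with the averages of all continuous functions
of at most exponential growth. From now on the $Y_a$ denote the limit. Its law is
phase invariant and satisfies Eqs.~\eqref{eq:P2} and \eqref{eq:P3}. By
Eq.~\eqref{eq:P1}, $|Y|=1$ almost surely and $\E[Y_a\bar Y]=1/4$.

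Write $Y=e^{i\varphi}$ and $Y_a=e^{i\varphi}\xi_a$. Then
\begin{equation}
\sum_a\xi_a=1,\qquad \E\,\xi_a=\tfrac14 .
\end{equation}
A global phase rotation shifts $\varphi$ and leaves the $\xi_a$ unchanged. Hence
$\varphi$ is uniform and independent of $(\xi_1,\dots,\xi_4)$. The weight that
defines $\E_s$ is now $e^{2s\cos\varphi}$, which affects only $\varphi$. With
$\kappa_s=\E_s[e^{i\varphi}]$, a real number, Eq.~\eqref{eq:P3} becomes
\begin{equation}
\E[\bar\xi_a\xi_b]\ge\frac{\kappa_s^2}{16}.
\end{equation}
As $s\to\infty$, $\kappa_s\to1$. Each of the sixteen numbers
$\E[\bar\xi_a\xi_b]$ is thus at least $1/16$. Their sum is $1$, so all of them
equal $1/16$. In particular $\E|\xi_a|^2=|\E\,\xi_a|^2$, which means that
$\xi_a=1/4$ almost surely.

The phase $\varphi$ cancels from each term of Eq.~\eqref{eq:P2}, which therefore
reads $4^{-4}=2\times4^{-4}$. This contradiction completes the proof of
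Theorem~\ref{thm:main}.

\section{Conclusions}\label{sec:conclusions}

We have shown that the central noise peak of 1D hard-core bosons has no scaling
exponent of its own. Whenever the momentum peak diverges, $\Delta_{00}/n_0^2$ is
eventually confined between two positive absolute constants, whatever the
potential. At the superfluid to Bose-glass transition of the two-color lattice,
this replaces two independent fits by the exact relation
$\alpha_\Delta=2\alpha_n$. It also shows that the pair of exponents reported at
one-third filling must contain finite-size effects. In experimental terms, the
relative shot-to-shot fluctuations of the peak cannot be made small by enlarging
the system or by shaping the potential.

We have also bounded the deviation from Wick's rule by a single product of
one-particle correlations. This makes the bunching ratio a quantitative measure
of coherence on the scale of the system, and it fixes all noise correlations in
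insulators with a finite coherence length.

Two questions remain open here. Our compactness argument does not give the value
of $c$, although Eq.~\eqref{eq:ratio} is explicit for $\theta<1/6$. The value of
$\alpha_n$ at $\lambda_c$, and in particular whether it equals $1/4$ at half
filling, is not determined. By Corollary~\ref{cor:exp}, that is now a question
about the one-particle density matrix alone.

\appendix
\section{Exact determinantal and dimer representations}\label{app:method}

\subsection{Proof of Lemma~\ref{lem:plucker}}

In the sector with $N$ particles, the Jordan-Wigner transformation maps
Eq.~\eqref{eq:Ham} to free fermions, with $t_L$ multiplied by $(-1)^{N-1}$
\cite{Lieb61}. The single-particle Hamiltonian is real and symmetric. Hence
$\hat H$ has an orthonormal basis of eigenstates whose amplitudes in the
occupation basis are
\begin{equation}
\psi(\{j_1<\dots<j_N\})=\det[\phi(j_1),\dots,\phi(j_N)],
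\end{equation}
where the vector $\phi(j)\in\mathbb R^N$ lists the occupied orbitals at site $j$.
Every equilibrium state is a mixture of such eigenstates. Since
Eq.~\eqref{eq:plucker} is linear, it suffices to prove it for one of them. For
$N<2$ all three terms vanish.

Let $N\ge2$, and fix a set $S$ of $N-2$ sites that contains none of $1,2,3,4$.
Put $\omega_{ab}=\det[\phi(a),\phi(b),\phi(S)]$. These numbers obey the
three-term Pl\"ucker relation
\begin{equation}
\omega_{13}\omega_{24}=\omega_{14}\omega_{23}+\omega_{12}\omega_{34}.
\end{equation}
For $a<b$, sorting the columns gives
$\psi(S\cup\{a,b\})=\epsilon_a\epsilon_b\,\omega_{ab}$, where $\epsilon_a$ is the
parity of the number of sites of $S$ that precede $a$. All three products acquire
the same sign $\epsilon_1\epsilon_2\epsilon_3\epsilon_4$, so the relation also
holds for the amplitudes. Now
\begin{equation*}
G_1=\sum_S\psi(S\cup\{1,3\})\,\psi(S\cup\{2,4\}),
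\end{equation*}
and likewise for $G_2$ and $G_3$, with the same range of $S$. Summing over $S$
proves Eq.~\eqref{eq:plucker}.

\subsection{World lines as dimer coverings}

Let $K$ be the $L\times L$ matrix with $K_{jj}=V_j$ and
$K_{j,j+1}=K_{j+1,j}=-t_j$. For a Gibbs state we absorb the chemical potential in
$V_j$. For small $\varepsilon>0$, the matrix $T=1-\varepsilon K$ has nonnegative
entries. Define an operator $\mathcal T$ on hard-core configurations by
\begin{equation}
\langle S'|\mathcal T|S\rangle=\per(T_{ij})_{i\in S',\,j\in S}
\end{equation}
if $|S'|=|S|$, and by zero otherwise. Expanding the permanent gives
$\mathcal T=1-\varepsilon\hat H+O(\varepsilon^2)$. With $\varepsilon=\beta/M$,
therefore, $\mathcal T^M\to e^{-\beta\hat H}$ as $M\to\infty$.

Up to normalization, the Gibbs state is the limit of $\varrho=\mathcal T^M$. The
$N$-particle ground state is the limit of
$\varrho=\mathcal T^{M/2}|S_*\rangle\langle S_*|\mathcal T^{M/2}$ as
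$M\to\infty$ through even values and then $\beta\to\infty$. Here $S_*$ is any
configuration of $N$ particles; its overlap with the ground state is positive.
Each statement of Lemma~\ref{lem:switch} is a polynomial inequality in finitely
many $G(A,B)$, so it is enough to prove it for these $\varrho$.

We construct a bipartite graph. Its black vertices are $o_{j,\tau}$
($0\le\tau<M$) and $y_j$. Its white vertices are $w_{j,\tau}$ ($0<\tau\le M$) and
$x_j$. There are three kinds of edges:
\begin{itemize}
\item[(i)] $o_{j,\tau}w_{i,\tau+1}$, with weight $T_{ij}$;
\item[(ii)] $w_{j,\tau}o_{j,\tau}$ for $0<\tau<M$, with weight $1$;
\item[(iii)] $x_jo_{j,0}$, $y_jw_{j,M}$, and $x_jy_j$, with weight $1$.
\end{itemize}
In a dimer covering, either the edge (ii) at $(j,\tau)$ is used, and we call the
site empty, or both of its ends are covered by edges (i), and we call the site
occupied. The edges (i) between consecutive layers form a bijection between the
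occupied sites, and the sum over these bijections is a matrix element of
$\mathcal T$. For the ground state we impose $S_*$ at $\tau=M/2$ by deleting the
edge (ii) if $j\in S_*$ and deleting both of its ends if $j\notin S_*$.

We call the $x_j$ and $y_j$ terminals. For a set $U$ of terminals, let $Z(U)$ be
the total weight of the dimer coverings of the graph with $U$ removed. Let $S_0$
and $S_M$ be the sets of sites $j$ for which $o_{j,0}$ and $w_{j,M}$,
respectively, are covered by edges (i). There are four cases at each site.
\begin{itemize}
\item If neither $x_j$ nor $y_j$ is removed, $j$ lies in both $S_0$ and $S_M$ or
in neither.
\item If only $x_j$ is removed, $j$ lies in $S_0$ only.
\item If only $y_j$ is removed, $j$ lies in $S_M$ only.
\item If both are removed, $j$ lies in both sets.
\end{itemize}
For $U=\{x_i:i\in A\}\cup\{y_j:j\in B\}$, this gives
\begin{equation}
Z(U)=\sum_{S\cap(A\cup B)=\emptyset}\langle S\cup B|\varrho|S\cup A\rangle .
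\end{equation}
Consequently $G(A,B)=Z(U)/Z(\emptyset)$, also when $A$ and $B$ overlap.

\subsection{Proof of Lemma~\ref{lem:switch}}

Superimpose a covering counted by $Z(U)$ and one counted by $Z(U')$. The vertices
in $C=U\cap U'$ have degree $0$. Those in the symmetric difference $W$ of $U$ and
$U'$ have degree $1$, and all others have degree $2$. The superposition therefore
consists of doubled edges, even cycles, and paths, and the paths define a pairing
$\pi$ of $W$.

The edges of a path alternate between the two coverings. Two ends of opposite
color must then belong to the same one of the sets $U$ and $U'$, and two ends of
equal color must belong to different sets. We call a pairing with this property
compatible with $(U,U')$. Conversely, a superposition with a compatible pairing
can be split into two coverings in exactly two ways per cycle, with no further
freedom. Thus
\begin{equation}\label{eq:switch}
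Z(U)Z(U')=\sum_{\pi\ \mathrm{compatible}}\Omega_C(\pi),
\end{equation}
where $\Omega_C(\pi)\ge0$ depends on $C$ and $\pi$, but not on how $W$ is divided
between $U$ and $U'$.

(a) Take $C=\emptyset$ and $W=\{x_i,x_{i'},y_j,y_{j'}\}$. Let $\Omega$, $\Omega'$,
and $\Omega''$ be the weights, divided by $Z(\emptyset)^2$, of the pairings in
which $x_i$ is joined to $y_j$, $y_{j'}$, and $x_{i'}$, respectively.
Equation~\eqref{eq:switch} gives
\begin{gather*}
\langle\hat b^\dagger_i\hat b^\dagger_{i'}\hat b_j\hat b_{j'}\rangle=\Omega+\Omega',\\
P=\Omega+\Omega'',\qquad P'=\Omega'+\Omega'' .
\end{gather*}
Both inequalities in Eq.~\eqref{eq:triangle} follow.

(b) Let $U$ correspond to $(A,B)$ and fix $i\in A$. A pairing compatible with
$(U,\emptyset)$ joins $x_i$ to some $y_j$ with $j\in B$. It is then also
compatible with $(\{x_i,y_j\},U\setminus\{x_i,y_j\})$. Hence
\begin{equation}
G(A,B)\le\sum_{j\in B}\gamma_{ij}\,G(A\setminus\{i\},B\setminus\{j\}),
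\end{equation}
and induction on $|A|$ gives the permanent.

(c) Write $x=x_i$ and $y=y_j$, and expand
\begin{equation*}
\Xi=\Xi_\emptyset+u_i\,\Xi_x+v_j\,\Xi_y+u_iv_j\,\Xi_{xy},
\end{equation*}
with coefficients independent of $u_i$ and $v_j$. Then
\begin{equation}
\Xi^2\,\partial_{u_i}\partial_{v_j}\ln\Xi=\Xi_\emptyset\,\Xi_{xy}-\Xi_x\,\Xi_y .
\end{equation}
Expand both products with Eq.~\eqref{eq:switch}, and collect the terms with given
$C$, $W$, and $\pi$. Here $W$ contains $x$ and $y$. All these terms carry the same
nonnegative monomial in the remaining variables and the same factor
$\Omega_C(\pi)$. It remains to count the divisions of $W$ that are compatible with
$\pi$. The first product counts those with $x,y\in U'$, and the second counts
those with $x\in U$ and $y\in U'$.

Each pair of $\pi$ has exactly two admissible assignments, related by exchanging
$U$ and $U'$. If $x$ and $y$ lie in different pairs, the two counts are therefore
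equal. If they form a pair, they must belong to the same set, because their colors
are opposite, and the second count is zero. The difference is nonnegative in both
cases, which proves (c).

\begin{thebibliography}{99}

\bibitem{Anderson58} P. W. Anderson, Phys. Rev. \textbf{109}, 1492 (1958).

\bibitem{Fallani07} L. Fallani, J. E. Lye, V. Guarrera, C. Fort, and M. Inguscio,
Phys. Rev. Lett. \textbf{98}, 130404 (2007).

\bibitem{Roati08} G. Roati \emph{et al.}, Nature \textbf{453}, 895 (2008).

\bibitem{Paredes04} B. Paredes \emph{et al.}, Nature \textbf{429}, 277 (2004).

\bibitem{Kinoshita04} T. Kinoshita, T. Wenger, and D. S. Weiss, Science
\textbf{305}, 1125 (2004).

\bibitem{Altman04} E. Altman, E. Demler, and M. D. Lukin, Phys. Rev. A
\textbf{70}, 013603 (2004).

\bibitem{Folling05} S. F\"olling \emph{et al.}, Nature \textbf{434}, 481 (2005).

\bibitem{He12} K. He, I. I. Satija, C. W. Clark, A. M. Rey, and M. Rigol,
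Phys. Rev. A \textbf{85}, 013617 (2012); arXiv:1201.2740.

\bibitem{Riche23} F. Riche, M. Gon\c{c}alves, B. Amorim, E. V. Castro, and
P. Ribeiro, \emph{Fractal quasicondensation in one dimension}, arXiv:2310.10757.

\bibitem{Rey06} A. M. Rey, I. I. Satija, and C. W. Clark, J. Phys. B \textbf{39},
S177 (2006); arXiv:cond-mat/0511700.

\bibitem{He11} K. He and M. Rigol, Phys. Rev. A \textbf{83}, 023611 (2011);
arXiv:1011.4259.

\bibitem{Gritsev06} V. Gritsev, E. Altman, E. Demler, and A. Polkovnikov,
Nat. Phys. \textbf{2}, 705 (2006).

\bibitem{Mathey09} L. Mathey, A. Vishwanath, and E. Altman, Phys. Rev. A
\textbf{79}, 013609 (2009).

\bibitem{Lovas17} I. Lovas, B. D\'ora, E. Demler, and G. Zar\'and, \emph{Full
counting statistics of time of flight images}, arXiv:1612.02837.

\bibitem{Devillard20} P. Devillard, D. Chevallier, P. Vignolo, and M. Albert,
\emph{Full counting statistics of the momentum occupation numbers of the
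Tonks-Girardeau gas}, arXiv:2003.05868.

\bibitem{Lebowitz74} J. L. Lebowitz, Commun. Math. Phys. \textbf{35}, 87 (1974).

\bibitem{Newman75} C. M. Newman, Z. Wahrscheinlichkeitstheor. Verw. Geb.
\textbf{33}, 75 (1975).

\bibitem{Aubry80} S. Aubry and G. Andr\'e, Ann. Isr. Phys. Soc. \textbf{3}, 133
(1980).

\bibitem{Ginibre70} J. Ginibre, Commun. Math. Phys. \textbf{16}, 310 (1970).

\bibitem{Benassi16} C. Benassi, B. Lees, and D. Ueltschi, \emph{Correlation
inequalities for the quantum XY model}, arXiv:1510.03215.

\bibitem{Geometric26} \emph{Geometric correlation inequalities for the quantum XY
and dimer models}, arXiv:2612.37706.

\bibitem{Heilmann72} O. J. Heilmann and E. H. Lieb, Commun. Math. Phys.
\textbf{25}, 190 (1972).

\bibitem{Kuo04} E. H. Kuo, Theor. Comput. Sci. \textbf{319}, 29 (2004).

\bibitem{Groeneveld78} J. Groeneveld, R. J. Boel, and P. W. Kasteleyn, Physica A
\textbf{93}, 138 (1978).

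\bibitem{Lieb61} E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. (N.Y.)
\textbf{16}, 407 (1961).

\end{thebibliography}

\end{document}
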